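\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\F{\mathbb F}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{A Short Proof of the Classification of Finite-Dimensional\\ Irreducible Modules of the Racah Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be an algebraically closed field of characteristic zero and let $\Re$ be the Racah algebra over $\F$. Huang and Bockting-Conrad classified the finite-dimensional irreducible $\Re$-modules, including those on which no generator $A$, $B$, $C$ is diagonalizable. We give a short, self-contained proof of their theorem by finite-dimensional linear algebra. A remark on the centralizer of a Jordan block takes the place of the Poincar\'e--Birkhoff--Witt basis and the Verma-type module, and irreducibility is decided by looking at a single eigenvalue.
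\end{abstract}

\section{Introduction}

The following conventions are in force everywhere. The field $\F$ is algebraically closed of characteristic zero, algebras are associative and unital, $\N=\{0,1,2,\ldots\}$, and $[X,Y]=XY-YX$. Rows and columns of matrices are numbered from $0$.

The Racah algebra $\Re$, recalled in Definition~\ref{defn:R}, is a universal form of the quadratic algebras that govern the coupling of three angular momenta \cite{GZ,LL}. Huang and Bockting-Conrad \cite[Theorem~2.5]{HB} classified its irreducible modules of each finite dimension $d+1$ in terms of an explicit family $R_d(a,b,c)$. Their work has been applied to the additive double affine Hecke algebra of type $(C_1^\vee,C_1)$ \cite{H:DAHA} and to the Racah algebra of rank two \cite{PB}. A difficulty in the classification is that the generators need not be diagonalizable \cite[Example~1.1]{HB}. For the related Askey--Wilson algebra, Gromada and Po\v{s}ta \cite{GP} gave a direct treatment by shift operators, but under hypotheses that make one generator diagonalizable.

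The only complete proof of the classification known to us is the one in \cite{HB}. It follows Huang's method for the universal Askey--Wilson algebra \cite{H:AW}, which he also applied to the Bannai--Ito algebra \cite{H:BI}. Our aim is to prove the same theorem more simply. There are two main changes.

\begin{itemize}
\item In \cite{HB}, isomorphisms are built from the universal property of an infinite-dimensional module. That property rests on a Poincar\'e--Birkhoff--Witt theorem, and each use of it calls for the values of several structure constants. We show instead that these constants never need to be computed. The difference of two candidates for the action of $B$ satisfies a linear equation, and that equation has no nonzero strictly upper triangular solution (Theorem~\ref{thm:char}). Every isomorphism we need follows from this.

\item In \cite{HB}, irreducibility is proved by solving a two-index recurrence for the entries of a $(d+1)\times(d+1)$ matrix. We observe instead that, in the bidiagonal form of $A$, the first diagonal entry must be an eigenvalue on a nonzero proper submodule and the last one cannot be (Lemma~\ref{lem:ends}). A symmetry of the module exchanges these two entries, so there is no such submodule.
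\end{itemize}
We also write out the verification that $R_d(a,b,c)$ exists, which \cite{HB} leaves to the reader. It is the only computation in the paper that takes more than a few lines.

Several ingredients are not ours. From \cite{HB,H:AW} we keep the choice of an eigenvalue at the end of a string, the triangularization by induction in Lemma~\ref{lem:flag}, the necessity half of Theorem~\ref{thm:irr}, and the use of traces. The bidiagonal form, and the comparison of the two forms attached to opposite orderings of the eigenvalues, come from Terwilliger's theory of Leonard pairs \cite{T}. Lemma~\ref{lem:ends} adapts the idea behind Norton's irreducibility test \cite{HR,P}. For the device of relating the two cubic relations by commutators in Section~\ref{s:exist}, compare \cite{TV}. No result of these papers is assumed below.

The paper is arranged as follows. Section~\ref{s:results} states the classification as Theorem~\ref{thm:main}. Section~\ref{s:exist} constructs $R_d(a,b,c)$, Section~\ref{s:char} characterizes it, and Section~\ref{s:irr} determines when it is irreducible. Section~\ref{s:proof} completes the proof.

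\section{Statement of results}\label{s:results}

This section fixes the notation and states the theorem.

\begin{Definition}[{\cite[Definition~2.1]{HB}}]\label{defn:R}
The \emph{Racah algebra} $\Re$ is the $\F$-algebra on generators $A$, $B$, $C$, $D$ subject to $[A,B]=[B,C]=[C,A]=2D$ and to the centrality of
\[
\alpha=[A,D]+AC-BA,\qquad \beta=[B,D]+BA-CB,\qquad \gamma=[C,D]+CB-AC.
\]
\end{Definition}

The element $\delta=A+B+C$ commutes with $A$, $B$, $C$, so it is central too.

\begin{Lemma}\label{lem:rel}
The algebra $\Re$ is generated by $A$, $B$, $\delta$, and
\begin{align}
[A,[A,B]]-2(AB+BA)-2A^2+2\delta A&=2\alpha,\label{AAB}\\
[B,[B,A]]-2(AB+BA)-2B^2+2\delta B&=-2\beta.\label{BBA}
\end{align}
Conversely, two operators $A$, $B$ on a vector space and a scalar $\delta$ define an $\Re$-module whenever the left-hand sides of \eqref{AAB} and \eqref{BBA} are scalars.
\end{Lemma}

\begin{proof}
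Substituting $C=\delta-A-B$ and $D=\frac12[A,B]$ gives the first assertion. For the converse, define $C$ and $D$ by these formulas. Then $[A,B]=[B,C]=[C,A]=2D$, the operators $\alpha$, $\beta$ are scalars, and $\alpha+\beta+\gamma=[\delta,D]=0$.
\end{proof}

From now on $d\in\N$ is fixed. For $x\in\F$ and $i\in\Z$ put
\[
\theta_i(x)=\big(x+\tfrac d2-i\big)\big(x+\tfrac d2-i+1\big).
\]
Three consecutive terms of this sequence have the form $(z+1)(z+2)$, $z(z+1)$, $(z-1)z$. Hence
\begin{equation}\label{rec}
\theta_{i-1}(x)+\theta_{i+1}(x)=2\theta_i(x)+2,\qquad
\theta_{i-1}(x)\theta_{i+1}(x)=\theta_i(x)^2-2\theta_i(x).
\end{equation}
Since $z(z+1)$ is unchanged by $z\mapsto -z-1$, we also have
\begin{equation}\label{rev}
\theta_i(-x-1)=\theta_{d-i}(x).
\end{equation}
Given $a,b,c\in\F$, we write $\theta_i=\theta_i(a)$, $\theta_i^*=\theta_i(b)$ and
\begin{gather*}
\varphi_i=\varphi_i(a,b,c)=i(i-d-1)\big(a+b+c+\tfrac d2-i+2\big)\big(a+b-c+\tfrac d2-i+1\big),\\
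\eta=\tfrac d2\big(\tfrac d2+1\big)+a(a+1)+b(b+1)+c(c+1).
\end{gather*}

\begin{Proposition}\label{prop:Rd}
For all $a,b,c\in\F$ there is an $\Re$-module $R_d(a,b,c)$ with basis $\{v_i\}_{i=0}^d$ such that
\begin{equation}\label{action}
Av_i=\theta_iv_i+v_{i+1},\qquad Bv_i=\theta_i^*v_i+\varphi_iv_{i-1},\qquad \delta v_i=\eta v_i,
\end{equation}
where $v_{-1}=v_{d+1}=0$. The elements $\alpha$ and $\beta$ act on it as scalars.
\end{Proposition}

The proof is in Section~\ref{s:exist}. Because $A$, $B$, $\delta$ generate $\Re$, this is the module of \cite[Proposition~2.4]{HB}.

Put $S=\{\frac d2-i\mid i=1,\ldots,d\}$ and
\[
\mathbf P=\big\{(a,b,c)\in\F^3 \bigm| a+b+c+1,\ -a+b+c,\ a-b+c,\ a+b-c\notin S\big\}.
\]
The set $S$ is stable under the involution $x\mapsto -x-1$. Let $\{\pm1\}^3$ act on $\F^3$ by applying this involution in each coordinate marked $-1$. Replacing $a$ by $-a-1$ exchanges the first two expressions in the definition of $\mathbf P$, and exchanges the last two up to the involution. As $\mathbf P$ is symmetric in $a$, $b$, $c$, it is therefore stable under $\{\pm1\}^3$.

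\begin{Theorem}[Huang and Bockting-Conrad]\label{thm:main}
The assignment $(a,b,c)\mapsto R_d(a,b,c)$ induces a bijection from the set of orbits $\mathbf P/\{\pm1\}^3$ onto the set of isomorphism classes of irreducible $\Re$-modules of dimension $d+1$.
\end{Theorem}

\section{The existence of the $\Re$-module $R_d(a,b,c)$}\label{s:exist}

In this section we check the relations off the diagonal. The Jacobi identity then takes care of the diagonal.

\begin{proof}[Proof of Proposition~\ref{prop:Rd}]
Let $A$, $B$ be the matrices given by \eqref{action}, and let $E$, $E^*$ be the left-hand sides of \eqref{AAB}, \eqref{BBA} with $\delta=\eta$. By Lemma~\ref{lem:rel} we must show that $E$ and $E^*$ are scalar matrices. It suffices to do so when $a$, $b$, $c$ are indeterminates over $\Q$, and then $\varphi_1,\ldots,\varphi_d$ are nonzero.

Multiply out the bidiagonal matrices, noting that $\varphi_0=\varphi_{d+1}=0$. The only off-diagonal entries that can be nonzero are
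\begin{align*}
E_{i+1,i-1}&=\theta^*_{i-1}-2\theta^*_i+\theta^*_{i+1}-2,\\
E^*_{i-1,i+1}&=\varphi_i\varphi_{i+1}(\theta_{i-1}-2\theta_i+\theta_{i+1}-2)
\end{align*}
for $1\le i\le d-1$, which vanish by \eqref{rec}, and
\begin{align*}
E_{i-1,i}&=\varphi_i\big((\theta_{i-1}-\theta_i)^2-2(\theta_{i-1}+\theta_i)\big), & E_{i,i-1}&=e_i,\\
E^*_{i,i-1}&=(\theta^*_{i-1}-\theta^*_i)^2-2(\theta^*_{i-1}+\theta^*_i), & E^*_{i-1,i}&=\varphi_ie_i
\end{align*}
for $1\le i\le d$, where
\[
e_i=\varphi_{i-1}-2\varphi_i+\varphi_{i+1}+2\eta
-(\theta_{i-1}-\theta_i)(\theta^*_{i-1}-\theta^*_i)
-2(\theta_{i-1}+\theta_i+\theta^*_{i-1}+\theta^*_i).
\]
Fix $i$ and put $p=\frac{d+1}2-i$, $s=p+a+\frac12$, $t=p+b+\frac12$. Then
\[
\theta_{i-1}-\theta_i=2s,\qquad \theta_{i-1}+\theta_i=2s^2,\qquad
\theta^*_{i-1}-\theta^*_i=2t,\qquad \theta^*_{i-1}+\theta^*_i=2t^2,
\]
so $E_{i-1,i}=E^*_{i,i-1}=0$. With $q=s+t-p$, $m=\big(\frac{d+1}2\big)^2$ and $n=\big(c+\frac12\big)^2$ we have
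\[
\varphi_i=(p^2-m)(q^2-n),\qquad \eta=m+n-1+(s-p)^2+(t-p)^2.
\]
Passing from $i$ to $i\pm1$ shifts both $p$ and $q$ by $\mp1$. Therefore
\begin{align*}
\varphi_{i-1}-2\varphi_i+\varphi_{i+1}+2\eta
&=2(p^2+4pq+q^2-m-n+1)+2\eta\\
&=2\big(p^2+4pq+q^2+(s-p)^2+(t-p)^2\big)=4(s^2+st+t^2),
\end{align*}
which says that $e_i=0$. Thus $E$ and $E^*$ are diagonal.

The Jacobi identity gives $[B,[A,[A,B]]]+[A,[B,[B,A]]]=0$. Moreover $[B,AB+BA]=-[A,B^2]$ and $[A,AB+BA]=-[B,A^2]$. It follows that
\[
[B,E]+[A,E^*]=0.
\]
The $(i-1,i)$ and $(i,i-1)$ entries of this equation read $\varphi_i(E_{ii}-E_{i-1,i-1})=0$ and $E^*_{i-1,i-1}-E^*_{ii}=0$. Hence $E$ and $E^*$ are scalar.
\end{proof}

\section{A characterization of the $\Re$-module $R_d(a,b,c)$}\label{s:char}

In this section we show how to recognize $R_d(a,b,c)$ without knowing the $\varphi_i$ or the values of $\alpha$ and $\beta$. Let $N$ be the nilpotent Jordan block defined by $Nv_i=v_{i+1}$ for $0\le i\le d$. The next fact is standard.

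\begin{Lemma}\label{lem:N}
If $Y$ is upper triangular and $[N,Y]$ is scalar, then $Y$ is scalar.
\end{Lemma}

\begin{proof}
A commutator has trace zero, so $[N,Y]=0$. Since $Yv_0=\lambda v_0$ for some $\lambda\in\F$, we get $Yv_i=N^iYv_0=\lambda v_i$ for all $i$.
\end{proof}

\begin{Theorem}\label{thm:char}
An $\Re$-module $V$ of dimension $d+1$ is isomorphic to $R_d(a,b,c)$ if and only if it has the following properties:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\alpha$ acts as some scalar and $\delta$ acts as $\eta$;
\item[$(ii)$] the characteristic polynomial of $A$ is $\prod_{i=0}^d(x-\theta_i)$;
\item[$(iii)$] $V$ has a basis of the form $\{A^iw\}_{i=0}^d$ in which $B$ is upper triangular with diagonal $\theta^*_0,\ldots,\theta^*_d$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $w\in V$ put $w_i=\prod_{h=0}^{i-1}(A-\theta_h)w$. These vectors are related to the $A^iw$ by an upper unitriangular matrix, so in (iii) we may replace $A^iw$ by $w_i$. In particular $R_d(a,b,c)$ satisfies (i)--(iii), with $w_i=v_i$.

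Conversely, let $V$ satisfy (i)--(iii). By (ii) and the Cayley--Hamilton theorem, $w_{d+1}=0$. Hence, if we identify $V$ with $R_d(a,b,c)$ as a vector space through $w_i\mapsto v_i$, the two actions of $A$ agree. So do those of $\delta$. By (iii), the difference $X$ of the two actions of $B$ is strictly upper triangular. Subtracting the two instances of \eqref{AAB} shows that
\begin{equation}\label{X}
[A,[A,X]]-2(AX+XA)\quad\text{is scalar.}
\end{equation}

Suppose that $X\ne0$. Say that the $(i,j)$ entry of a matrix has degree $j-i$. Degrees add under multiplication, and $A$ is the sum of $N$, of degree $-1$, and a matrix of degree $0$. Let $X_k$ be the nonzero homogeneous part of $X$ of least degree $k$, so that $k\ge1$. The part of degree $k-2$ in \eqref{X} is $[N,[N,X_k]]$, which is therefore scalar (possibly zero). Both $[N,X_k]$ and $X_k$ are upper triangular. Two applications of Lemma~\ref{lem:N} show that $X_k$ is scalar, contrary to $k\ge1$. Thus $X=0$, and the identification is an isomorphism of $\Re$-modules.
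\end{proof}

\begin{Corollary}\label{cor:ac}
For all $a,b,c\in\F$ we have $R_d(a,b,c)\cong R_d(-a-1,b,c)\cong R_d(a,b,-c-1)$.
\end{Corollary}

\begin{proof}
By \eqref{rev} and the definition of $\eta$, neither substitution alters (i)--(iii).
\end{proof}

\section{The irreducibility criterion for $R_d(a,b,c)$}\label{s:irr}

In this section we test a submodule against the two ends of the diagonal of $A$. The $\theta_i$ are not assumed to be distinct.

\begin{Lemma}\label{lem:ends}
Suppose that $\varphi_1\cdots\varphi_d\ne0$, and let $W$ be a nonzero proper submodule of $R_d(a,b,c)$. Then $\theta_0$ is an eigenvalue of $A$ on $W$, and $\theta_d$ is not.
\end{Lemma}

\begin{proof}
If the first nonzero coordinate of $w\in W$ is at $v_i$, then $B^iw$ has a nonzero coordinate at $v_0$. No vector in the image of $A-\theta_0$ does. Hence $(A-\theta_0)W\ne W$, which proves the first claim.

The matrix $A-\theta_d$ kills $v_d$ and has ones on its subdiagonal, so its kernel is $\F v_d$. If $\theta_d$ were an eigenvalue on $W$, then $v_d\in W$. The relations $(B-\theta_i^*)v_i=\varphi_iv_{i-1}$ would then put every $v_i$ in $W$.
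\end{proof}

\begin{Theorem}\label{thm:irr}
The module $R_d(a,b,c)$ is irreducible exactly when $(a,b,c)\in\mathbf P$.
\end{Theorem}

\begin{proof}
Since $S=\{i-1-\frac d2\mid i=1,\ldots,d\}$, we have $\varphi_1\cdots\varphi_d\neq0$ if and only if $a+b+c+1\notin S$ and $a+b-c\notin S$. Replacing $a$ by $-a-1$ gives the other two conditions defining $\mathbf P$. Thus $(a,b,c)\in\mathbf P$ if and only if
\[
\varphi_i(a,b,c)\neq0\quad\text{and}\quad\varphi_i(-a-1,b,c)\neq0\qquad\text{for }1\le i\le d.
\]
Identify $R_d(a,b,c)$ with $R_d(-a-1,b,c)$ by Corollary~\ref{cor:ac}. If one of the displayed scalars vanishes, then the vectors $v_i,\ldots,v_d$ of the corresponding basis span a nonzero proper submodule.

Now suppose that none vanishes and that $W$ is a nonzero proper submodule. By Lemma~\ref{lem:ends} for $(a,b,c)$, the scalar $\theta_0(a)$ is an eigenvalue of $A$ on $W$. By the same lemma for $(-a-1,b,c)$, the scalar $\theta_d(-a-1)$ is not. These scalars are equal by \eqref{rev}, a contradiction.
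\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{s:proof}

It remains to establish the conditions of Theorem~\ref{thm:char} for an arbitrary irreducible module of dimension $d+1$. By Schur's lemma, $\alpha$, $\beta$, $\delta$ act on such a module as scalars.

\begin{Lemma}\label{lem:flag}
Let $V$ be an irreducible $\Re$-module of dimension $d+1$. Let $b\in\F$ be such that $\theta_0^*$ is an eigenvalue of $B$ on $V$ and $\theta^*_{-1}$ is not. Then $V$ satisfies condition $(iii)$ of Theorem~{\rm\ref{thm:char}}. The same statement holds with $A$ and $B$ interchanged.
\end{Lemma}

\begin{proof}
Take $w\ne0$ with $Bw=\theta_0^*w$. Let $V_i$ be the span of $w,Aw,\ldots,A^iw$, and let $V_{-1}=0$. We claim that
\begin{equation}\label{flag}
(B-\theta_i^*)A^iw\in V_{i-1}\qquad\text{for all }i\in\N.
\end{equation}
This is clear for $i=0$. Applying \eqref{BBA} to $w$ and using \eqref{rec}, we find that
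\[
(B-\theta^*_{-1})(B-\theta^*_1)Aw=\big(B^2-(2\theta_0^*+2)B+(\theta_0^*)^2-2\theta_0^*\big)Aw\in\F w.
\]
The operator $B-\theta^*_{-1}$ is invertible and preserves $\F w$, so \eqref{flag} holds for $i=1$. If it holds for $i-1$ and $i$, where $i\geq1$, then applying \eqref{AAB} to $A^{i-1}w$ gives
\begin{align*}
BA^{i+1}w&\equiv 2ABA^iw-A^2BA^{i-1}w+2A^{i+1}w\\
&\equiv(2\theta_i^*-\theta^*_{i-1}+2)A^{i+1}w=\theta^*_{i+1}A^{i+1}w\pmod{V_i}.
\end{align*}
This proves \eqref{flag}.

Consequently $\F[A]w$ is a nonzero submodule, and so equals $V$. Hence $\{A^iw\}_{i=0}^d$ is a basis, and \eqref{flag} gives (iii). Interchanging $A$ and $B$ merely exchanges the left-hand sides of \eqref{AAB} and \eqref{BBA}, so the same argument proves the last assertion.
\end{proof}

\begin{Proposition}\label{prop:onto}
Every irreducible $\Re$-module $V$ of dimension $d+1$ is isomorphic to $R_d(a,b,c)$ for some $(a,b,c)\in\mathbf P$.
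\end{Proposition}

\begin{proof}
The set of $x\in\F$ for which $\theta_0(x)$ is an eigenvalue of $B$ is finite and nonempty. As $\F$ has characteristic zero, it contains some $b$ but not $b+1$. Since $\theta_0(b+1)=\theta_{-1}(b)$, Lemma~\ref{lem:flag} gives condition (iii) of Theorem~\ref{thm:char}. Choose $a$ in the same way for $A$. By the last assertion of that lemma, $A$ is triangular in some basis with diagonal $\theta_0(a),\ldots,\theta_d(a)$, which gives (ii). Finally, solve a quadratic equation for $c$ so that $\delta$ acts as $\eta$, which gives (i). Thus $V\cong R_d(a,b,c)$, and $(a,b,c)\in\mathbf P$ by Theorem~\ref{thm:irr}.
\end{proof}

\begin{Proposition}\label{prop:b}
If $(a,b,c)\in\mathbf P$, then $R_d(a,b,c)\cong R_d(a,-b-1,c)$.
\end{Proposition}

\begin{proof}
The statement is symmetric under $b\mapsto-b-1$, which changes the sign of $2b+1$. So we may assume that $2b+1$ is not a negative integer. Then
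\[
\theta^*_{-1}-\theta^*_i=(i+1)\big((2b+1)+(d+1-i)\big)\ne0\qquad\text{for }0\le i\le d.
\]
The module $V=R_d(a,-b-1,c)$ is irreducible by Theorem~\ref{thm:irr}, and by \eqref{rev} the eigenvalues of $B$ on it are $\theta_0^*,\ldots,\theta_d^*$. Lemma~\ref{lem:flag} shows that $V$ satisfies condition (iii) of Theorem~\ref{thm:char} for the triple $(a,b,c)$. It satisfies (i) and (ii) by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:irr}, Corollary~\ref{cor:ac} and Proposition~\ref{prop:b} show that the map is well defined, and Proposition~\ref{prop:onto} shows that it is surjective. For injectivity, note that
\[
\sum_{i=0}^d\theta_i(x)=(d+1)\,x(x+1)+\sum_{i=0}^d\big(\tfrac d2-i\big)^2.
\]
Hence the traces of $A$ and $B$ on $R_d(a,b,c)$ determine $a(a+1)$ and $b(b+1)$, and the action of $\delta$ then determines $c(c+1)$. Since $x(x+1)=y(y+1)$ only when $y=x$ or $y=-x-1$, the isomorphism class of $R_d(a,b,c)$ determines the orbit of $(a,b,c)$.
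\end{proof}

\end{document}
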